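\documentclass[onecolumn,notitlepage,amsmath,amssymb,prl]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\stm}[2]{\par\smallskip\noindent\textbf{#1.} {\itshape #2}\par\smallskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\fin}{\hfill$\square$\par\smallskip}

\begin{document}
\title{Quartic scaling and the exact rate of its prefactor\\ in the density of states of a finite dimensional glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The soft modes of amorphous solids follow the law $D(\omega)\simeq A_4\omega^4$, whereas mean-field theory gives a stable glass a spectral gap $\lambda_{\min}$. It has been proposed that spatial fluctuations fill this gap, with $A_4\sim\exp[-(\lambda_{\min}/\Delta)^\alpha]$ and with $\alpha$ fitted to data. We prove such a law for a microscopic model, the ground state of an $N$-component elastic medium in a random potential. In every dimension $d$, throughout the phase that is gapped in mean-field theory, and for large but finite $N$, the integrated density of states is of order $\omega^5$ uniformly in the volume. Its prefactor is $e^{-NS+o(N)}$, where $S$ is given by an explicit variational formula. Near the mean-field instability this yields $\alpha=(6-d)/4$ for $d<6$. Far from it, $\alpha=2$.
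\end{abstract}
\maketitle

{\em Introduction.--} Besides phonons, amorphous solids have localized soft modes. Simulations find that their density of states is $D(\omega)\simeq A_4\omega^4$ for many interactions and in several dimensions~\cite{sim}. The exponent is robust, but $A_4$ drops by orders of magnitude as the glass becomes more stable~\cite{wang}. A theory should account for both facts.

Standard mean-field models account for neither. Their eigenvalue density behaves as $\sqrt{\lambda-\lambda_{\min}}$, with $\lambda=\omega^2$. This gives a gap in a stable glass and $D\sim\omega^2$ in a marginal one~\cite{fpuz}. Ikeda~\cite{ikeda} proposed that in finite dimensions the edge fluctuates in space. Averaging over its position, he obtained the quartic law with
\begin{equation}
A_4\sim\exp[-(\lambda_{\min}/\Delta)^\alpha].\label{ikeda}
\end{equation}
The distribution of the edge was postulated, and $\Delta$ and $\alpha$ were fitted.

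The exponent has an older explanation: at a global minimum, a small stiffness forces a small cubic coefficient~\cite{ikp,gc}. This argument treats a single mode and assumes localization. Quartic spectra also occur in fully connected models of anharmonic oscillators~\cite{khgps}. There the exponent at the transition depends on the chosen stiffness distribution, and a recent study notes that a complete derivation in the glass phase is lacking~\cite{pld}. These approaches do not determine how a mean-field gap is filled in an extended system.

In this Letter, we solve that problem for the elastic manifold~\cite{mp}, a finite dimensional glass for which replica mean-field theory becomes exact when the number $N$ of components diverges. Its Hessian spectrum at $N=\infty$ was computed by Fyodorov and Le Doussal~\cite{fld}. Xu and Zeng~\cite{xz}, building on Ref.~\cite{bbm}, proved their result at fixed volume in the replica-symmetric phase, where the spectrum has a gap. We keep $N$ finite and let the volume be arbitrarily large. We first show that the gap is replaced by the quartic law, and compute the exponential rate of $A_4$ exactly. We then derive Eq.~(\ref{ikeda}) and its exponent.

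{\em Model and mean-field spectrum.--} Each site $x$ of the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$ carries a displacement $u_x\in\mathbb R^N$. The energy is
\begin{equation}
\tfrac12\,u\cdot Ku+\sum_xV_x(u_x),\qquad K=\mu-\nabla^2_{\rm lattice},\quad\mu>0 .
\end{equation}
The $V_x$ are independent centered Gaussian fields with covariance $N^{-1}B(|u-u'|^2/2)$. We take $B(q)=\int e^{-sq}\varrho(ds)$, where $\varrho\ne0$ is a finite positive measure with compact support in $(0,\infty)$, and set $J^2=B''(0)$. Let $H$ be the Hessian at the global minimum. Let $\cN(\lambda)$ be the mean fraction of its eigenvalues in $[0,\lambda]$, so that $\cN(\omega^2)=\int_0^\omega D$.

Write $G=K^{-1}$ on $\mathbb Z^d$. The replica-symmetric phase is the region where the replicon
\begin{equation}
r=1-J^2\sum_xG_{0x}^2
\end{equation}
is positive. There the mean-field spectrum begins at some $\lambda_{\min}>0$. The replicon vanishes at a mass $\mu_c>0$ if $d\le4$, and also for larger $d$ if $J$ is large. At $\mu_c$ the glass becomes marginal, with~\cite{fld}
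\begin{equation}
\lambda_{\min}\asymp r^2\asymp(\mu-\mu_c)^2.\label{gap}
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants.

{\em Effect of the fluctuations at finite $N$.--} For a finitely supported function $a$ on $\mathbb Z^d$, viewed as a diagonal matrix, put $\cL(a)=\Tr\log(1-Ga)$. For $\varphi\ge0$ with $K-3\varphi>0$ define
\begin{align}
S[\varphi]&=\frac{3|\varphi|^2}{2J^2}+\frac12\cL(3\varphi)-\frac32\cL(\varphi)
=\frac{3|\varphi|^2}{2J^2}-\sum_{k\ge2}\frac{3^k-3}{2k}\Tr(G\varphi)^k,\label{action}\\
S&=\inf_{\varphi\ge0,\ \varphi\ne0}\ \max_{\tau>0}S[\tau\varphi],\label{S}
\end{align}
where $|\varphi|^2=\sum_x\varphi_x^2$. When $r>0$, the action rises along each ray, has one maximum, and tends to $-\infty$ where $K-3\tau\varphi$ becomes singular.

\stm{Theorem 1}{Let $d\ge1$ and $r>0$. For every $\delta>0$ there is $N_0$ with the following property. For each $N\ge N_0$ there is $\omega_0>0$ such that, for all $L\ge N_0$ and $0<\omega\le\omega_0$,
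\begin{equation}
e^{-N(S+\delta)}\,\omega^5\le\int_0^\omega D(\omega')\,d\omega'\le e^{-N(S-\delta)}\,\omega^5 .
\end{equation}}

Thus one may take $L\to\infty$ and then $\omega\to0$ at fixed $N$. The quartic law holds in integrated form, and $N^{-1}\log A_4\to-S$. The disorder need not be weak, since $\mu$ may be any fixed mass above $\mu_c$. The rate depends on the covariance only through $J$.

The proof is in the Supplemental information. It starts from the observation that the potential seen from the ground state has a log-concave law. This controls rare regions uniformly in the volume.

The fluctuation that attains the rate differs from the rigid shift of the edge assumed in Ref.~\cite{ikeda}. In a droplet, the renormalized mass is lowered from $\mu$ to $\mu-\varphi_x$. The continuous spectrum stays gapped, and a single eigenvalue detaches from it and reaches zero. The power $\lambda^{5/2}$ then consists of three factors, as in Refs.~\cite{ikp,gc}: $\lambda$ from tuning the stiffness, $\lambda$ from the Jacobian of force balance, and $\lambda^{1/2}$ from the cubic coefficient.

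{\em Dependence on the distance to the instability.--} We now relate $S$ to the mean-field gap.

\stm{Theorem 2}{One has $0<S<\infty$ whenever $r>0$. As $\mu\downarrow\mu_c>0$,
\begin{equation}
S\asymp\begin{cases}\lambda_{\min}^{(6-d)/4}&(d<6),\\ 1&(d\ge6).\end{cases}
\end{equation}
As $\mu\to\infty$ at fixed $J$, $S=[1+o(1)]\,\lambda_{\min}^2/(6J^2)$.}

\pf Let $\circ$ denote the entrywise product. The quadratic part of Eq.~(\ref{action}) is $3A(\varphi)/2J^2$, with $A(\varphi)=\varphi\cdot(1-J^2G\circ G)\varphi$. Since $G_{xy}$ is positive and decays exponentially, $A(\varphi)\asymp r|\varphi|^2+|\nabla\varphi|^2$. Also
\[
G_{00}^k\|\varphi\|_k^k\le\Tr(G\varphi)^k\le\mu^{-k}\|\varphi\|_k^k .
\]
Put $\vartheta=\max(0,1-d/6)$. The discrete Gagliardo--Nirenberg and Sobolev inequalities give $A(\varphi)\ge cr^\vartheta\|\varphi\|_3^2$. For small $\|\varphi\|_3$ we therefore have $S[\varphi]\ge cr^\vartheta\|\varphi\|_3^2-C\|\varphi\|_3^3$. On each ray, take $\|\varphi\|_3$ to be a small multiple of $r^\vartheta$. This gives $S\ge cr^{3\vartheta}$.

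Dropping the terms $k\ge4$ gives $S\le CA(\varphi)^3/\|\varphi\|_3^6$ for every $\varphi$. A bump of width $r^{-1/2}$ for $d<6$, or a single site for $d\ge6$, yields $S\le Cr^{3\vartheta}$. Now use Eq.~(\ref{gap}).

For $\mu\to\infty$, evaluate each ray at $\max_x\varphi_x=(1-\delta)\mu/3$. The series is at most $C_\delta|\varphi|^2/\mu^2$, so $S\ge[(1-\delta)^2-o(1)]\mu^2/6J^2$. A single site gives $S\le1/(6J^2G_{00}^2)$. Finally $\mu G_{00}\to1$ and $\lambda_{\min}/\mu\to1$.\fin

This is Eq.~(\ref{ikeda}) with $\Delta\asymp N^{-1/\alpha}$. In three dimensions $\alpha=3/4$ near the instability, and the Gaussian value $\alpha=2$ is reached deep in the stable phase. The power $(6-d)/4$ is known from instanton calculations of subgap states in disordered superconductors~\cite{ls}. There the disorder of the matrix is prescribed. Here the matrix is selected by global minimization, which changes the action and produces the factor $\omega^4$.

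{\em Conclusions and discussions.--} We have proved that, in a finite dimensional glass, fluctuations replace the mean-field gap by the quartic law. We also obtained the exponential rate of the prefactor with no adjustable parameter.

The result has definite limits. It concerns the integrated density of states at large $N$, and it fixes $A_4$ up to a factor $e^{o(N)}$. It does not cover $\mu\le\mu_c$. The model is pinned, so it has no phonons, like the theory of Ref.~\cite{ikeda}. Its instability is a continuous breaking of replica symmetry in the ground state, whereas the value $\alpha=1.22$ of Ref.~\cite{ikeda} was fitted to quenches near the mode-coupling point. That value lies between our two limits, but the theorems do not apply to that protocol. Extending them to quenched states remains open.

\appendix
\section*{Supplemental information}

We prove Theorem~1. We identify $\mathbb T$ with a cube centered at $0$. We write $|x|$ for the sup-distance, $\br x=1+|x|$, and $\bar d=d+1$. The box of radius $R$ around $x$ is $\Lambda_R(x)$, and $\Lambda_R=\Lambda_R(0)$. For a matrix $M$, $M_\Omega$ is its restriction to the sites of $\Omega$, and $\lambda_1(M)$ is its lowest eigenvalue. The symbol $\tr$ is the trace of an $N\times N$ block. We put $G_a=(K-a)^{-1}$, $g(a)=\diag G_a$ and $\bar\xi=J^2G_{00}$. Both $o(1)$ and ``whp'' (with probability tending to one) refer to $N,L\to\infty$ in any manner. Constants $c,C$ do not depend on $N,L,\lambda$.

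\subsection*{1. Standard tools}

Let $\gamma$ be a Gaussian measure with Cameron--Martin norm $\|\cdot\|$.

(a) If $\nu$ has a log-concave density with respect to $\gamma$, every $1$-Lipschitz $F$ obeys $\nu(|F-\E_\nu F|>t)\le2e^{-t^2/2}$~\cite{ledoux}.

(b) Any $\nu$ can be coupled to $\gamma$ with mean squared distance at most $2\,{\rm Ent}(\nu|\gamma)$~\cite{tal}.

(c) For $\nu$ as in (a) and $F$ convex, $\E_\nu F(X-\E_\nu X)\le\E_\gamma F(X-\E_\gamma X)$~\cite{harge}.

(d) Let $M$ be a symmetric matrix on a finite set of sites, and let $\xi$ be diagonal. Let $W=\oplus_xW_x$ consist of independent GOE blocks with off-diagonal variance $J^2/N$. The Dyson equation~\cite{mde} gives the limiting spectrum of $M+\xi+W$. It lies in $(0,\infty)$ exactly when
\[
\xi=J^2g-a,\qquad g=\diag\Sigma,\qquad\Sigma=(M-a)^{-1}>0,\qquad J^2\|\Sigma\circ\Sigma\|<1
\]
for some diagonal $a$, which is continuous in $\xi$. The normalized block traces of the inverse then tend to $\Sigma_{xy}$, and $N^{-1}\log\det$ tends to
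\[
\cD(\xi)=\log\det(M-a)+J^2|g|^2/2 .
\]
This function is concave with gradient $g$. Here $1/x$ and $\log x$ may be modified below the limiting spectrum to make them Lipschitz. Deviations from the limits then have probability $e^{-cN^2}$.

(e) If a Hessian with the hopping terms of $K$ is at least $\kappa>0$, the blocks of its inverse are bounded by $Ce^{-c|x-y|}$. The constants depend only on $\kappa$ and $d$ (Combes--Thomas estimate~\cite{aw}).

\subsection*{2. The potential seen from the ground state}

Let $u^*$ be the global minimum, which is almost surely unique and nondegenerate. Put
\[
U_x(w)=V_x(u_x^*+w)-V_x(u_x^*)-w\cdot\nabla V_x(u_x^*),\qquad
E_U(w)=\tfrac12w\cdot Kw+\sum_xU_x(w_x).
\]
Let $\gamma$ be the Gaussian law of $U$ when $u^*$ is replaced by $0$. Let $\cC=\{U:E_U\ge0\text{ everywhere}\}$. Apply the Kac--Rice formula~\cite{at} to the critical points $u$ that are global minima. By stationarity, $u$ enters only through the condition $\nabla V=-Ku$. Integrating over $u$ removes this condition and gives the law $\nu$ of $U$:
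\begin{equation}
d\nu=\frac{\det H}{(\det K)^N}\,1_{\cC}\,d\gamma .\label{nu}
\end{equation}
The set $\cC$ is convex, and $H$ is affine in $U$ and nonnegative on $\cC$. So this density is log-concave. Moreover $\cC$ is preserved when a nonnegative function is added to some $U_x$.

We need explicit coordinates. With $q=|w|^2/2$,
\[
B(|w-w'|^2/2)=\sum_{k\ge0}(-1)^kB^{(k)}(q+q')\,(w\cdot w')^k/k! .
\]
Hence $V_x$ is a sum of independent fields $V^{(k)}$. We keep these as part of the randomness and define $\nu$ on the larger space by Eq.~(\ref{nu}). Let $\xi_x=\partial_qV^{(0)}(0)$ and $W_x=\nabla^2V^{(2)}(0)$. For a unit vector $e$, let $t_x(e)=\partial_e^3V^{(3)}(0)/6$. Under $\gamma$ these are independent, $\xi_x$ has variance $J^2/N$, $W_x$ is as in (d), and $t_x(e)$ has variance $C/N$. Gaussian regression gives
\begin{equation}
U_x(w)=\xi_xf(w)+\tfrac12b_2(w)\,w\cdot W_xw+t_x(e)\,b_3(w)(e\cdot w)^3+\text{independent part},
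\end{equation}
where $f=[B'(q)-B'(0)]/J^2$ and $b_k=B^{(k)}(q)/B^{(k)}(0)\in(0,1]$. Thus $H=K+\xi+W$. We will use
\[
f\asymp\min(q,1),\qquad q-f\ge cf^2,\qquad b_3|w|^3\le Cf .
\]

Define the size of the potential at $x$ by
\[
T_x=|\xi_x|+\sup_e|t_x(e)|+\max_{1\le k\le5}\sup_w\frac{\|\nabla^kU_x(w)\|}{(1+|w|)^{1/2}},
\]
with operator norms of multilinear forms. Dudley's bound gives $\E_\gamma T_x\le C$. A Cameron--Martin shift $h$ changes $T_x$, $\xi_x$, the Frobenius norm of $W_x$, and each of these derivatives by at most $C\|h_x\|/\sqrt N$.

Let $\bar\gamma$ be $\gamma$ with every $\xi_x$ shifted by $\bar\xi$.

\stm{Lemma 1}{There is a coupling of $U\sim\nu$ and $\bar U\sim\bar\gamma$ with $\E\|U_x-\bar U_x\|^2=o(N)$ for every $x$.}

\pf Put $\mathcal E={\rm Ent}(\nu|\bar\gamma)/NL^d$ and $\bar H=K+\bar\xi+W$. Let $\log_\kappa$ be the logarithm continued linearly below $\kappa$, and take $\kappa<\lambda_{\min}$. Put $X_x=N^{-1}\tr[\log_\kappa'(\bar H)]_{xx}-G_{00}$. Since $\log_\kappa$ is concave and at least $\log$,
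\[
NL^d\mathcal E\le\E_\nu\Big[\Tr\log_\kappa\bar H-N\log\det K-\tfrac12NL^dJ^2G_{00}^2\Big]+N\,\E_\nu\big[(\xi-\bar\xi)\cdot X\big].
\]
Under $\bar\gamma$, the first bracket has mean $o(NL^d)$ and $\E X_x^2=o(1)$. This is (d) with $a=0$. It holds uniformly in $L$ by polynomial approximation, because the moments of $\bar H$ are local. The bracket is $CL^{d/2}$-Lipschitz, and the vector $X$ is $C/N$-Lipschitz. So (b) gives
\[
\mathcal E\le o(1)+C\sqrt{\mathcal E/N}+C\sqrt{\mathcal E+1/N}\,\big(o(1)+\sqrt{\mathcal E/N}\big).
\]
Hence $\mathcal E=o(1)$. Apply (b) again and average the coupling over translations.\fin

With (a), it follows that $\nu(T_x>C+t)\le2e^{-cNt^2}$. In particular, whp $T_x\le C\br x$ for all $x$.

\subsection*{3. Local stability and decay of the response}

Call a finitely supported $a\ge0$ \emph{admissible} if $K-a>0$ and $J^2\|G_a\circ G_a\|<1$. Put
\[
j(a)=J^2g(a)-a-\bar\xi .
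\]
This function decays exponentially and is nonnegative outside the support of $a$.

Let $\Lambda$ be a fixed box containing that support, and let $K^\Lambda=(G_\Lambda)^{-1}\le K_\Lambda$. Then $(K^\Lambda-a)^{-1}=(G_a)_\Lambda$. Let $P=\oplus_{x\in\Lambda}P_x\ge0$ have bounded rank and norm, and be independent of $U$. For $w$ supported in $\Lambda$ define
\[
E^\Lambda(w)=\tfrac12w\cdot K^\Lambda w+\sum_{x\in\Lambda}\Big[U_x(w_x)+j_x(a)f(w_x)-\tfrac12b_2(w_x)\,w_x\cdot P_xw_x\Big].
\]

\stm{Lemma 2}{Let $a$ be admissible. The following hold whp under $\nu$, for all $w$.

(i) If $K-a-P\ge-o(1)$, then $E^\Lambda(w)\ge\sum_xa_x(q-f)(w_x)-o(1)|w|^2$.

(ii) If $K-a-P\ge\kappa_0>0$, then $E^\Lambda(w)\ge\kappa|w|^2$. Here $\kappa>0$ depends on $a$ and $\kappa_0$ but not on $\Lambda$.}

\pf By Lemma~1 we may work under $\bar\gamma$ and set $\xi_x=\bar\xi$, with an error $o(1)|w|^2$. Put $U_x^0=U_x-\xi_xf$. We claim that if $M>0$ and $M-P\ge-o(1)$, then
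\begin{equation}
\tfrac12w\cdot(M-P)w+\sum_x\big[U_x^0(w_x)+J^2(M^{-1})_{xx}f(w_x)\big]\ge-o(1)|w|^2.\label{sf}
\end{equation}

Add $\delta|w|^2/2$ to the left side and fix the radii $|w_x|$. On a sphere, the covariance of $U_x^0$ is a power series in $w\cdot w'$ with nonnegative coefficients. Its tangential derivatives have variance $2J^2f/N$. Since $1-t^k\le k(1-t)$ on $[-1,1]$, its increments are dominated by those of $(2J^2f/N)^{1/2}z_x\cdot w_x$, with $z_x$ standard Gaussian. By the Sudakov--Fernique inequality~\cite{at}, replacing $U_x^0$ by this linear field lowers the expected minimum. Minimizing the resulting quadratic function without constraint gives, in expectation,
\[
-J^2\sum_xf(w_x)\,N^{-1}\tr(M+\delta-P)^{-1}_{xx}\ \ge\ -J^2\sum_xf(w_x)\big[(M^{-1})_{xx}+o(1)\big].
\]
The minimum at fixed radii fluctuates by $O(|w|^2/\sqrt N)$. When the $T_x$ are bounded, this minimum divided by $|w|^2$ is equicontinuous in $|w|\in[0,\infty]$ and in the ratios $|w_x|/|w|$. A finite net therefore proves Eq.~(\ref{sf}).

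For (i), take $M=K^\Lambda-a$ and use $b_2\le1$. For (ii), take $M=K^\Lambda-a-\eta$, where $\eta$ is the restriction to $\Lambda$ of $\eta_0(1-J^2G_a\circ G_a)^{-1}\mathbf 1$. This inverse has a nonnegative, exponentially decaying kernel, so $0\le\eta\le C\eta_0$. The lower bound gains
\[
\eta q-J^2[g(a+\eta)-g(a)]f\ge(\eta_0-C\eta_0^2)q
\]
at every site. Take $\eta_0$ small.\fin

Let $\kappa$ be the constant for $a=P=0$. Fix a large $\ell$. Call $x$ \emph{bad} if $\lambda_1(H_{\Lambda_\ell(x)})<\kappa$, and \emph{good} otherwise. The next lemma adapts the fractional moment method~\cite{am}.

\stm{Lemma 3}{For large $N$ and $L$, any $k$ given sites are all bad with probability at most $e^{-cNk}$. For any deterministic $\Omega\subset\mathbb T$ and diagonal $\sigma\ge0$, the matrix $\cG^\Omega=(H+\sigma)_\Omega^{-1}$ obeys
\[
\E_\nu\|\cG^\Omega_{xy}\|^{1/3}\le Ce^{-c|x-y|}.
\]}

\pf Sum $\min\{1,(2-\lambda_1(H_{\Lambda_\ell(x)})/\kappa)_+\}$ over the $k$ sites. The sum has mean $o(k)$ by Lemma~2 and is $C\sqrt{k/N}$-Lipschitz. It equals $k$ if all the sites are bad. So (a) gives the first claim.

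Given all other coordinates, $\xi_x$ has density proportional to $e^{-N\xi_x^2/2J^2}\det H$ on a right half-line. Integrate by parts against $(1+|\xi_x|)^{-1}$. The boundary term has a favorable sign, so
\begin{equation}
\E_\nu\big[\tr(H^{-1})_{xx}/(1+|\xi_x|)\ \big|\ \text{rest}\big]\le CN.\label{apriori}
\end{equation}
Note also that $\|\cG^\Omega_{xx}\|\le\tr(H^{-1})_{xx}$. The resolvent identity and (e) give
\begin{align}
\|\cG^\Omega_{xy}\|&\le\kappa^{-1}1_{|x-y|\le\ell}+Ce^{-c\ell}\textstyle\sum_{|x'-x|=\ell+1}\|\cG^\Omega_{x'y}\|&&(x\text{ good}),\label{good}\\
\|\cG^\Omega_{xy}\|&\le\|\cG^\Omega_{xx}\|\big(1_{x=y}+\textstyle\sum_{x'\sim x}\|\cG^{\Omega\setminus x}_{x'y}\|\big)&&(x\text{ bad}).\nonumber
\end{align}
Iterating gives a sum over paths with at least $|x-y|/(\ell+1)-1$ steps.

Fix a path and the positions of its $k$ bad steps. Each bad site is deleted when visited, so later diagonal factors do not depend on its $\xi$. By Eq.~(\ref{apriori}), applied successively, the product of the diagonal factors divided by $\prod(1+|\xi|)$ has mean at most $(CN)^k$. By (a), $\E_\nu\prod(1+|\xi|)\le C^k$. H\"older's inequality then bounds the $1/3$-moment of the bad factors, on the event that these sites are bad, by $(CNe^{-cN})^{k/3}$. The total weight per step is at most $C\ell^d[e^{-c\ell/3}+(Ne^{-cN})^{1/3}]$. It is below $1/2$ if we take first $\ell$ and then $N$ large.\fin

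\subsection*{4. The cost of a soft box}

\stm{Lemma 4}{For a fixed box $\Lambda$ and $0<\eta<1$,
\[
\limsup N^{-1}\log\nu\big(\lambda_1(H_\Lambda)\le\eta\big)\le-S+C\eta|\Lambda|,
\]
with $C$ independent of $\Lambda$ and $\eta$.}

\pf We first absorb the boundary of the box. Monotone iteration from $0$ gives a solution $a^0\le0$ of $a^0=J^2\diag(K_\Lambda-a^0)^{-1}-\bar\xi$. Put $K'=K_\Lambda-a^0$ and $G'=K'^{-1}$, so that $0\le G'_{xy}\le G_{xy}$. In this proof, $\xi$ stands for $\xi+a^0$, and $g,\cL,\cD$ refer to $K'$. Then $H_\Lambda=K'+\xi+W$. The typical value $\xi^*=J^2\diag G'$ corresponds to $a=0$ in (d).

We may assume that $\xi$ and $\|W\|$ are bounded by a large constant. By compactness it suffices to treat a small neighborhood of each $\xi$. By (a) and Lemma~1, Lipschitz spectral statistics concentrate at speed $N^2$ under $\nu$ around their GOE values. Since $H_\Lambda\ge0$, only those $\xi$ with limiting spectrum in $[0,\infty)$ matter. Fix a small $\eta'<\eta/2$, and let $a$ correspond to $\xi+\eta'$ in (d).

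\emph{Step 1: the cost of $\xi$.} Both $\log(\det H/\det H_\Lambda)$ and $\Tr(\log-\log_{\eta'})(H_\Lambda)$ are concave. The first is the log-determinant of a Schur complement. By Pr\'ekopa's theorem, the marginal density of $(\xi,W)$ on $\Lambda$ is therefore
\[
\exp\big[-N|\xi|^2/2J^2+\Tr\log_{\eta'}H_\Lambda\big]\times\text{a log-concave function}.
\]
Let $\cD_{\eta'}$ be the limit of $N^{-1}\Tr\log_{\eta'}H_\Lambda$. Restrict $W$ to the set where this limit is accurate for all bounded $\xi$. Let $A$ and $A^*$ be the resulting events for small neighborhoods of $\xi$ and $\xi^*$. Then $\nu(A^*)\ge1/2$.

Put $\xi_\theta=\theta\xi+(1-\theta)\xi^*$. By concavity in $W$, on $\theta A+(1-\theta)A^*$ the normalized trace is at least $\cD_{\eta'}(\xi_\theta)$, up to an arbitrarily small error. Up to such errors, the Pr\'ekopa--Leindler inequality gives
\[
-\frac\theta N\log\nu(A)\ge\theta(1-\theta)\frac{|\xi-\xi^*|^2}{2J^2}+\cD_{\eta'}(\xi_\theta)-\theta\cD_{\eta'}(\xi)-(1-\theta)\cD_{\eta'}(\xi^*).
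\]
Divide by $\theta$ and take $\theta$ small. Use $\nabla\cD(\xi^*)=\xi^*/J^2$ and $\cD_{\eta'}(\xi)\le\cD(\xi+\eta')$. The rate is at least $\Phi(\xi+\eta')-O(\eta')$, where
\begin{equation}
\Phi=\frac{|\xi|^2}{2J^2}-\cD(\xi)+\log\det K'=\frac{|a|^2}{2J^2}-a\cdot g(a)-\cL(a).\label{Phi}
\end{equation}
As a function of $\xi$, $\Phi$ is convex, with minimum $0$ at $\xi^*$.

\emph{Step 2: the cost of an eigenvalue.} Given $\xi$, the law of $W$ is log-concave with respect to the GOE law. By rotation invariance, the mean of $W_x$ is a multiple of the identity. The multiple is nonnegative, because the density (\ref{nu}) increases with $\tr W_x$. So (c) gives
\[
\nu(\lambda_1\le\eta\,|\,\xi)\le\eta^{-1}\E_{\rm GOE}(2\eta-\lambda_1)_+ .
\]
It remains to bound the GOE probability that $\tilde H=K'+\xi+\eta'+W$ has an eigenvalue below $3\eta$. We use spherical integrals, following the idea of Refs.~\cite{gh}.

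By compactness, assume that the unit eigenvector $v$ has weights $|v_x|^2$ close to a given profile $n_x$. Take $\tau\ge0$ such that $p=J^2\tau n$ obeys $K'-a-p>0$, and put $y=g(a)+\tau n$. Let $Z$ be the integral of $(2\pi)^{-N|\Lambda|/2}e^{-\psi\cdot\tilde H\psi/2}$ over those $\psi$ for which every $|\psi_x|^2/N$ is close to $y_x$. Averaging over $W$, and using $\xi+\eta'+a+p=J^2y$, gives
\[
N^{-1}\log\E Z\le-J^2|y|^2/4-\tfrac12\log\det(K'-a-p).
\]

For a lower bound, write $\psi=\sqrt{N\tau}\,v+\psi'$. In the term quadratic in $\psi'$, replace $\tilde H$ by $\max(\tilde H,\eta'/2)$. For this Gaussian weight, $|\psi'_x|^2/N$ concentrates at $g_x(a)$ and the cross terms are $o(N)$. So on our event, apart from probability $e^{-cN^2}$,
\[
N^{-1}\log Z\ge-\cD(\xi+\eta')/2-3\tau\eta/2 .
\]
Both bounds hold up to arbitrarily small errors. By Markov's inequality and Step~1, the total rate is at least $\mathcal A(a,p)-3\tau\eta/2-O(\eta')$, with
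\begin{equation}
\mathcal A(a,p)=\frac{2|a|^2+|p|^2}{4J^2}+\tfrac12\cL(a+p)-\tfrac32\cL(a)+g(a)\cdot(p/2-a).
\end{equation}

\emph{Step 3: reduction to one field.} Put $\varphi_x=[(a_x^2+p_x^2/2)/3]^{1/2}$, so that $|a|+p\le3\varphi$. We claim that
\begin{equation}
\mathcal A(a,p)\ge S[\varphi]\qquad\text{if }K-3\varphi>0.\label{sym}
\end{equation}
Expand in $G'$. The first term of $\mathcal A$ is $3|\varphi|^2/2J^2$, and the terms of order one cancel. Order $k\ge2$ contributes
\[
-\frac1{2k}\sum_{x_1,\dots,x_k}G'_{x_1x_2}\cdots G'_{x_kx_1}\,F_k\big((a,p)_{x_1},\dots,(a,p)_{x_k}\big).
\]
Here $F_k$ is the symmetric $k$-linear form on $\mathbb R^2$ with diagonal
\[
F_k(a,p)=(a+p)^k+(2k-3)a^k-ka^{k-1}p .
\]
A symmetric multilinear form on a Euclidean space attains its norm on the diagonal~\cite{banach}. The coefficients of $F_k$ are nonnegative. So it suffices to show that $F_k(a,p)\le F_k(1,2)=3^k-3$ when $a,p\ge0$ and $a^2+p^2/2=3$.

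For $k=2$ this is an equality. For $k\ge3$, integration by parts gives $F_k(a,p)=\int_0^\infty(z^k)'''\,T(z)\,dz$, where
\[
T(z)=3-z^2\quad(z\le a),\qquad T(z)=(a+p-z)_+^2/2\quad(z\ge a).
\]
We check that $T$ is pointwise largest at $(a,p)=(1,2)$. For $z\ge1$ we have $T(z)\le(3-z)_+^2/2$, because $a+p\le3$ and $3-z^2\le(3-z)^2/2$. For $z\le\min(a,1)$ there is equality. On $[a,1]$, the function $T(z)+z^2$ is convex and at most $3$ at both ends. This proves Eq.~(\ref{sym}).

Now move along the segment from $\xi^*$ to $\xi+\eta'$ with $p=0$, and then increase $\tau$. The corresponding $\varphi$ moves continuously from $0$ to infinity. It therefore reaches a point at which $S[\cdot]$ is maximal on its ray, and there $\mathcal A\ge S$. If this happens on the segment, then $\Phi(\xi+\eta')\ge S$ by convexity, and we take $\tau=0$. Otherwise we use the $\tau$ of that point. It obeys $J^2\tau\le3\sum_x\varphi_x\le|\Lambda|/G_{00}$. Let $\eta'\to0$.\fin

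\subsection*{5. Upper bound in Theorem 1}

\emph{Step 1: counting cores.} Put $\cG=H^{-1}$ and $\chi_x=\|\cG_{xx}\|$. Let $R_x$ be the least integer $R\ge1$ such that
\[
\sum_{x'\sim x}\|(H_{\mathbb T\setminus x})^{-1}_{x'y}\|\le|x-y|^{-\bar d}\ \text{ for }|x-y|>R,\qquad T_y\le R+|x-y|\ \text{ for all }y .
\]
By Lemma~3, every moment of $R_x$ is bounded uniformly in $N$ and $L$. For $|x-y|>R_x$ we have $\|\cG_{xy}\|\le\chi_x|x-y|^{-\bar d}$. For all $x,y$ we have $\|\cG_{xy}\|\le\sqrt{\chi_x\chi_y}$.

Put $Y_x=\chi_xR_x^{\bar d}$ and $\mathcal Z=\{x:Y_x\ge c_0/\lambda\}$. For distinct $x,y\notin\mathcal Z$, these bounds give $\|\cG_{xy}\|\le(c_0/\lambda)|x-y|^{-\bar d}$. For small $c_0$, the restriction of $\cG$ to $\mathcal Z^c$ thus has norm below $1/\lambda$. So $H$ has at most $N|\mathcal Z|$ eigenvalues in $[0,\lambda]$.

Call $x$ a \emph{core} if $\chi_y\le(2R_x)^{\bar d}Y_x$ for all $|y-x|\le R_x$. From a site that is not a core, move to a site $y$ that violates this bound, and repeat. Each move multiplies $Y$ by more than $(2R_x)^{\bar d}$. So we end at a core $z$ with $Y_z\ge Y_x\max(1,|x-z|)^{\bar d}$. Each core $z$ is reached from at most $C\lambda Y_z$ sites of $\mathcal Z$. Therefore
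\[
\cN(\lambda)\le C\,\E_\nu\big[\lambda Y_0;\ 0\text{ is a core},\ Y_0\ge c_0/\lambda\big].
\]
It suffices to prove, for any $\delta>0$, large $N,L$ and all small $\lambda$, that
\begin{equation}
\nu(0\text{ is a core},\ Y_0\ge1/\lambda)\le e^{-N(S-\delta)}\lambda^{5/2}.\label{core}
\end{equation}

Let $A_R$ be the part of this event with $R_0=R$. The values $R>\lambda^{-1/2\bar d}$ contribute $O(\lambda^3)$ in total. For the other values, put $s=\lambda R^{\bar d}$. For small $\lambda$ we have $s\le\sqrt\lambda$ and $s\le\rho:=1/(NR)$. Below, $\Pi$ denotes any bound of the form $C(NR)^C$.

At the cost of a factor $N$, fix the coordinate vector $e$ at site $0$ for which $\cG_{ee}$ is largest. Put $u=\cG e/\cG_{ee}$. On $A_R$,
\[
e\cdot u=1,\qquad|Hu|=u\cdot Hu\le Ns,\qquad|u_y|\le\Pi\br y^{-\bar d}.
\]

\emph{Step 2: a rare box is nearby.} Call $y$ \emph{$(\eta,k)$-rare} if $\lambda_1(H_{\Lambda_m(y)})\le\eta$, or if $\Lambda_m(y)$ contains more than $k$ bad sites. Fix $k>|\Lambda_\ell|$ so large that $ck>S$ in Lemma~3.

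Let $y$ maximize $|u_y|$, so that $|y|\le\Pi$, and rescale $u$ to have $|u_y|=1$. Suppose $\Lambda_m(y)$ has at most $2k$ bad sites. Then it contains an annulus of good sites around $y$ of width at least $cm$. Iterating the estimate behind Eq.~(\ref{good}) gives $|u_x|\le Ce^{-cm}+CNs$ in the middle of this annulus. Cutting $u$ there gives $\lambda_1(H_{\Lambda_m(y)})\le\eta/2$, with $\eta=e^{-c'm}$, for large $m$ and small $\lambda$.

Thus on $A_R$ some site within distance $\Pi$ is $(\eta/2,2k)$-rare. Since $\eta|\Lambda_m|\to0$, Lemmas~3 and~4 let us fix $m$ so that a given site is $(\eta,k)$-rare with probability at most $e^{-N(S-\delta)}$.

\emph{Step 3: the power $5/2$.} Return to the normalization $e\cdot u=1$. Freeze all coordinates except $\xi_0$ and $t=t_0(e)$. Then $\chi_0=1/(\xi_0-\xi_*)$, where $\xi_*$ is the largest root of the real-rooted polynomial $\det H$. The vector $u$ does not depend on $t$. For $|\tau|\le1/\Pi$,
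\[
0\le E_U(\tau u)\le Ns\tau^2/2+[t-t_*(\xi_0)]\tau^3+\Pi\tau^4
\]
for some function $t_*$. So the slice of $A_R$ lies in the region $0<\xi_0-\xi_*\le s$, $|t-t_*(\xi_0)|\le\Pi\sqrt s$.

If the slice is not empty, pick a point $(\xi',t')$ in it at which the Gaussian weight is at least half of its supremum on the slice. Consider the rectangle
\[
2\rho\le\xi_0-\xi_*\le3\rho,\qquad|t-t'|\le c\rho .
\]
It lies in $\cC$, because $b_3|w|^3\le Cf$. Its Gaussian weight is comparable to that of $(\xi',t')$, because $T_0\le R$. On it, $\det H$ is at least $\rho/s$ times its value anywhere on the slice. Hence the slice has at most $\Pi s^{5/2}$ times the measure of the rectangle.

On the rectangle $R_0\ge R-1$, and some site within distance $\Pi$ is $(\eta,k)$-rare. Indeed, only $H_{00}$ has changed, by at most $3/N$, and at most $|\Lambda_\ell|$ sites have ceased to be bad. Therefore
\[
\nu(A_R)\le\Pi\,\lambda^{5/2}\,e^{-N(S-\delta)(1-\delta)}\,\nu(R_0\ge R-1)^\delta .
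\]
The sum over $R$ converges by the moment bounds. Since $\delta$ is arbitrary, Eq.~(\ref{core}) follows.\fin

\subsection*{6. Lower bound in Theorem 1}

We insert a soft droplet into a typical potential. The following lemma ensures that this does not destabilize distant regions. Put $\sigma_x=\br x^{-\bar d}1_{|x|>R}$, so that $\sum_x\sigma_x\le C/R$.

\stm{Lemma 5}{Let $U\in\cC$ obey $T_x\le C\br x$. Let $\tilde E=E_U+\sum_xh_x(w_x)$, where $h_x(0)=0$, $|\nabla h_x|\le C$, and $h_x\ge0$ for $|x|>R$. Suppose that $E_U(w)\ge\kappa|w|^2$ and $\tilde E(w)\ge0$ for all $w$ supported in $\Lambda_{3R}$. If $R$ is large, then $\tilde E(w)+\frac12\sum_x\sigma_xf(w_x)\ge0$ for all $w$.}

\pf Let $w$ minimize the last function. Force balance gives $|w_x|\le C\sum_y(K^{-1})_{xy}\br y(1+|w_y|)^{1/2}$. Considering the maximum of $|w_x|/\br x^2$, we get
\begin{equation}
|w_x|\le C\br x^2,\qquad\text{hence}\qquad f(w_x)\ge c\br x^{-4}|w_x|^2.\label{size}
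\end{equation}
Let $m_i$ be the sum of $|w_x|^2$ over the annulus $\big||x|-2R\big|\le i$, for $i<R$. Setting $w$ to zero on this annulus cannot lower the energy. So $\kappa m_i\le C(m_{i+1}-m_{i-1})$, and hence $m_1\le Ce^{-cR}m_{R-1}$.

Split $w$ into its parts inside and outside $\Lambda_{2R}$. On the inner part $\tilde E\ge0$ by assumption. On the outer part $\tilde E\ge E_U\ge0$. The cut bonds contribute at least $-Cm_1$. By Eq.~(\ref{size}), the term with $\sigma$ is at least $cR^{-\bar d-4}m_{R-1}$, which compensates for this.\fin

\emph{Step 1: the droplet.} Choose a finitely supported $\varphi$ with $\varphi_0>0$ and $\max_\tau S[\tau\varphi]\le S+\delta$. The operator $J^2G_{\tau\varphi}\circ G_{3\tau\varphi}$ is a compact perturbation of $J^2G\circ G$. Its norm increases continuously from $1-r$ to $\infty$. Above $1-r$, this norm is a Perron eigenvalue, so it is strictly monotone in the entries.

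Take $\tau$ slightly beyond the point where the norm is one. Then $\tau\varphi$ is still admissible, and the restriction of the operator to a large box $\Gamma\supset\operatorname{supp}\varphi$ has norm above one. Decrease $\tau$ until this restriction has norm one, and rename $\tau\varphi$ as $\varphi$. Now $\varphi$ is admissible, $S[\varphi]\le S+\delta$, and
\begin{equation}
J^2\|(G_\varphi)_\Gamma\circ Q\|=1,\qquad Q=(G_{3\varphi})_\Gamma .\label{crit}
\end{equation}
Let $z>0$ be the corresponding eigenvector. Below we choose $\theta$ small, then $R$ large, and then $N,L$ large. Constants may depend on $\varphi$ and $\Gamma$, but not on $\theta$ or $R$.

Draw $U\sim\nu$. Independently, draw Gaussian vectors $(\psi_x)_{x\in\Gamma}$ with covariance $Q\otimes1_N$. Put $P_x=J^2\psi_x\psi_x^T/N$ on $\Gamma$, and $P_x=0$ elsewhere. Define
\[
U_x^1(w)=U_x(w)+[j_x(\varphi)+\sigma_x]f(w)-\tfrac12b_2(w)\,w\cdot P_xw,
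\]
with energy $E^1$ and Hessian $H^1$. Write $P_0=\theta_0ee^T$ with $|e|=1$. Put $y=e\cdot w_0$ and $\pi(w)=b_2(w_0)y^2/2$.

By Eq.~(\ref{crit}), $K-\varphi-P\ge-o(1)$ whp. If $P_0$ is omitted, this operator has a gap, by Perron--Frobenius. Apply Lemma~2(ii) without $P_0$. Also take its convex combination with Lemma~2(i), with weights $\theta/\theta_0$ and $1-\theta/\theta_0$. Lemma~5 extends both bounds to the torus. Whp, for all $w$,
\begin{equation}
E^1+\theta_0\pi\ge c\sum_x\br x^{-\bar d}f(w_x),\qquad E^1+\theta\pi\ge cf(w_0)^2.\label{margins}
\end{equation}

\emph{Step 2: the linear response.} For $0\le\tau\le1$, let $H(\tau)=H+j(\tau\varphi)+\sigma$. In the same way, whp $H(\tau)\ge c\br x^{-\bar d}$ as quadratic forms, and $H(\tau)_{\Lambda_R}\ge c$.

The matrix $H(\tau)_{\Lambda_R}$ differs only at the boundary from the Hessian of $E^{\Lambda_R}$ with $a=\tau\varphi$ and $P=0$. The latter has a gap by Lemma~2, and (d) applies to it by Lemma~1. The resolvent identity and (e) then give, whp and for fixed $x,x',\tau$,
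\begin{equation}
N^{-1}\tr H(\tau)^{-1}_{xx'}=(G_{\tau\varphi})_{xx'}+O(e^{-cR})+o(1).\label{local}
\end{equation}

This has two consequences. First, for $\tau<\tau'$, concavity gives
\[
\log\det H(\tau')-\log\det H(\tau)\ge\Tr H(\tau')^{-1}[H(\tau')-H(\tau)].
\]
The terms from distant sites are nonnegative. Sum over a fine grid in $\tau$, using $H(0)\ge H$, $dj=J^2dg-da$ and $d\cL=-g\cdot da$. This gives whp
\begin{equation}
\frac1N\log\frac{\det H(1)}{\det H}\ge\cL(\varphi)+\frac{J^2}2\sum_x\big[g_x(\varphi)^2-G_{00}^2\big]-\delta.\label{det}
\end{equation}

Second, let $u=H(1)^{-1}(z_x\psi_x/\sqrt N)_{x\in\Gamma}$. The vectors $\psi$ are independent of $H(1)$. So Eqs.~(\ref{crit}) and (\ref{local}) show that $\psi_x\cdot u_x/\sqrt N$ is close to $z_x/J^2$. Both $u\cdot H(1)u$ and $u\cdot Pu$ are then close to $|z|^2/J^2$, while $|e\cdot u|\ge c$. Since $H^1=H(1)-P$, whp
\[
s:=\min\{u\cdot H^1u:\ e\cdot u=1\}\le\theta .
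\]

\emph{Step 3: the nonlinear response.} Let $\cG^\perp$ be the inverse of $H^1$ restricted to $e^\perp$. By Eq.~(\ref{margins}), its blocks in $\Gamma$ are bounded. Outside $\Gamma$ we have $j+\sigma\ge0$. So by Lemma~3 and Markov's inequality, with probability at least $3/4$,
\[
\|(H^1_{\mathbb T\setminus\Gamma})^{-1}_{xx'}\|\le C\br x^{3\bar d}e^{-c|x-x'|}\quad\text{for all }x,x'.
\]
By the Schur complement formula, $\cG^\perp$ then maps exponentially decaying vectors to exponentially decaying vectors. Hence
\[
v^{(1)}=e-\cG^\perp H^1e,\qquad v^{(2)}=-\tfrac12\cG^\perp\nabla^3E^1(0)[v^{(1)},v^{(1)}]
\]
are bounded by $Ce^{-c|x|}$.

Consider the curve $w(y)=yv^{(1)}+y^2v^{(2)}$. On it, the force orthogonal to $e$ is $O(|y|^3e^{-c|x|})$, and
\[
E^1(w(y))=sy^2/2+ty^3+\zeta y^4+O(|y|^5),\qquad|t|,|\zeta|\le C .
\]
By the second bound in Eq.~(\ref{margins}), this is at least $c_1y^4-\theta y^2/2$ for small $y$. Taking $y\to0$, $y=\pm\theta^{1/2}$ and $y=\pm\theta^{1/3}$, and using $s\le\theta$, gives in turn
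\[
|s|\le\theta,\qquad|t|\le C\sqrt\theta,\qquad\zeta\ge c_1/2 .
\]

Now add $\beta_2\pi+\beta_3b_3(w_0)y^3$ to the potential at the origin. Here $|\beta_2|,|\beta_3|\le\varepsilon:=C'\sqrt\theta$, with $C'$ large. Call the result $U'$, with energy $E'$ and Hessian $H'$. We claim that $U'\in\cC$ if
\begin{equation}
\lambda/4\le s':=s+\beta_2\le\lambda/2,\qquad|t+\beta_3|\le c\sqrt\lambda.\label{tune}
\end{equation}

Let $w$ minimize $E'$. It obeys Eq.~(\ref{size}). Fix a small constant $y_0$. If $|y|>y_0$, the second bound in Eq.~(\ref{margins}) gives $E'(w)\ge cy_0^4-C\varepsilon>0$. If $|y|\le y_0$, write $w=w(y)+v$, so that $e\cdot v=0$. The first bound in Eq.~(\ref{margins}) gives $E^1(v)\ge c\sum_x\br x^{-\bar d-4}|v_x|^2$. Taylor's formula gives
\[
E^1(w)\ge E^1(w(y))+E^1(v)-C\sum_xe^{-c|x|}\big(|y|^3|v_x|+|y||v_x|^2\big)\ge E^1(w(y))+\tfrac12E^1(v)-Cy^6 .
\]
The added terms equal $\beta_2y^2/2+\beta_3y^3+O(\varepsilon)(y^4+|v_0|^2)$. Hence
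\[
E'(w)\ge s'y^2/2+(t+\beta_3)y^3+c_1y^4/4\ge0,
\]
which proves the claim.

We also have $H'v^{(1)}=s'e$. So the spectral measure $\mathfrak m$ of $H'$ at $e$ obeys
\[
\int x^{-1}d\mathfrak m=1/s',\qquad\int x^{-2}d\mathfrak m=|v^{(1)}|^2/s'^2 .
\]
At least half of the first integral comes from $x\le2s'$. The Cauchy--Schwarz inequality gives $\mathfrak m([0,\lambda])\ge1/(4|v^{(1)}|^2)\ge c$.

Let $A$ be the set of potentials in $\cC$ whose spectral projector on $[0,\lambda]$ has trace at least $c$ at the origin. By translation invariance, $\cN(\lambda)\ge c\,\nu(A)/N$. Draw $\beta_2,\beta_3$ uniformly from $[-\varepsilon,\varepsilon]$. Let $\mathcal S$ be the event that Eq.~(\ref{tune}) holds, together with all the typical properties of $U$ and $\psi$ used in this section. For $\lambda\le\theta$, it has probability at least $c\lambda^{3/2}$, and on it $U'\in A$.

\emph{Step 4: the change of measure.} Write $U'=U+h$, where $h$ depends only on $\psi$ and $\beta$. By Eq.~(\ref{nu}),
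\begin{equation}
c\lambda^{3/2}\le\int_Ad\nu(U')\ \E_{\psi,\beta}\Big[1_{\mathcal S}\,\frac{\det H}{\det H'}\,\frac{d\gamma(U'-h)}{d\gamma(U')}\Big].\label{change}
\end{equation}
We bound the factors on $\mathcal S$.

The matrix $H''=H^1+\theta_0ee^T$ has an inverse that is bounded on $\Gamma$. It differs from $H(1)$ by a bounded matrix of bounded rank supported there. So $\det H(1)\le C\det H''$. Also $\det H'/\det H''=s'/(s+\theta_0)\ge c\lambda$.

By Lemma~1, the shift of $\xi$ contributes to the Gaussian ratio a factor
\[
\exp N\Big\{\sum_x\frac{(\bar\xi+j_x)^2-\bar\xi^2}{2J^2}+O(1/R)+o(1)\Big\}.
\]
By Eq.~(\ref{det}), this factor times $\det H/\det H'$ is at most $\lambda^{-1}e^{N(\Phi+2\delta)}$, where
\[
\Phi=|\varphi|^2/2J^2-\varphi\cdot g(\varphi)-\cL(\varphi).
\]

The shifts $\beta$ contribute $e^{O(\varepsilon N)}$. Let $g$ and $\hat g$ be the restrictions of $g(\varphi)$ and $g(3\varphi)$ to $\Gamma$. On $\mathcal S$ we have $|\psi_x|^2/N=\hat g_x+o(1)$. So the shift $-P$ contributes
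\[
\exp\big[-\psi\cdot W'\psi/2-NJ^2|\hat g|^2/4+o(N)\big].
\]

It remains to average over $\psi$ at fixed $U'$. Put $\hat H=K^\Gamma-\varphi+J^2g+W'_\Gamma+3\varepsilon$. If the integrand in Eq.~(\ref{change}) is nonzero, then $\hat H\ge\varepsilon$ by Lemma~2(i). By (d) and interlacing, we then also have
\[
N^{-1}\log\det\hat H\ge\log\det(K^\Gamma-\varphi)+J^2|g|^2/2-o(1).
\]
Since $Q^{-1}=K^\Gamma-3\varphi$, we have $Q^{-1}+W'_\Gamma=\hat H-(J^2g+2\varphi+3\varepsilon)$. In the last term, replace $|\psi_x|^2$ by $N\hat g_x$. Then extend the Gaussian integral to all $\psi$. The average is at most $e^{N[I+O(\varepsilon)]}$, with
\[
I=\tfrac12[\cL(3\varphi)-\cL(\varphi)]+\varphi\cdot\hat g-J^2|\hat g-g|^2/4 .
\]
Completing the square,
\[
\Phi+I=S[\varphi]-\frac{|2\varphi-J^2(\hat g-g)|^2}{4J^2}\le S+\delta .
\]
For small $\theta$, Eq.~(\ref{change}) thus gives $\nu(A)\ge e^{-N(S+4\delta)}\lambda^{5/2}$. Since $\delta$ is arbitrary and $\lambda=\omega^2$, Theorem~1 is proved.\fin

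\end{document}
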